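\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\hb}{\llbracket\hbar\rrbracket}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
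\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Morita invariant quantization of 1-shifted coisotropics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $1$-shifted coisotropic structure on a Lie groupoid morphism $\C\to\G$ induces a Poisson bracket on the $\C$-invariant functions. Under a regularity hypothesis, Ait Mohamed and Mayrand quantized the associated Lie algebroid complex, and obtained a star product on invariant functions when its first and second cohomology vanish. That complex is not Morita invariant, and its first cohomology is nonzero already for a circle action. We construct a homotopy Poisson algebra that computes the differentiable cohomology of $\C$, together with a curved $A_\infty$-quantization. No regularity is required, and up to quasi-isomorphism both structures depend only on the coisotropic Morita equivalence class. The obstructions to a star product then lie in differentiable cohomology. Consequently, the invariant functions of every proper $1$-shifted coisotropic admit a differential star product, whatever the singularities of the orbit space.
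\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kontsevich's theorem \cite{K} quantizes the functions on any Poisson manifold. Reduction, however, leads to Poisson algebras that do not come from manifolds. The model case is the algebra of functions on a coisotropic submanifold that are constant along its characteristic leaves. Cattaneo and Felder \cite{CF} viewed this algebra as the degree-zero cohomology of the conormal Lie algebroid. They put a homotopy Poisson, or $P_\infty$, structure on the algebroid complex and quantized it to a curved $A_\infty$-algebra. Obstructions known as \emph{anomalies} stand between this quantization and a star product on the reduced algebra. They lie in the first and second cohomology of the algebroid.

Ait Mohamed and Mayrand \cite{AM} carried this construction over to the $1$-shifted coisotropics of \cite{M}. Such an object is a morphism
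\[
\cc\colon(\C\tto N)\longrightarrow(\G\tto M)
\]
to a quasi-symplectic groupoid, together with a twisted Dirac structure $L_N$ on $N$ suitably related to the Dirac structure $L_M$ induced on $M$. They showed that $C^\infty(N)^\C$ is a Poisson algebra, and identified the Lie algebroid of $\C$ with a bundle $B_\cc$ built from $L_N$ and $L_M$. Assuming that the datum is \emph{regular}, meaning that $L_N\cap TN$ and $L_M\cap TM$ have constant rank, they constructed a flat $P_\infty$-structure and a curved $A_\infty$-quantization on $\fa_\cc=\Gamma(\wedge^\bullet B_\cc^*)$. This gives a star product when $H^1(B_\cc)=H^2(B_\cc)=0$.

The hypotheses exclude basic examples. Regularity fails for the Cartan--Dirac structure on $SU(2)$, and $H^1(B_\cc)\ne0$ whenever $\C$ is the action groupoid of a circle. Moreover, a $1$-shifted coisotropic is a structure on a morphism of stacks, whereas $\fa_\cc$ depends on the presentation: a point and the pair groupoid of $S^1$ are equivalent coisotropics whose complexes have different cohomology \cite[\S4.8]{AM}. This suggests two questions.
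\begin{enumerate}
\item Can the homotopy Poisson structure and its quantization be attached to the stack $[N/\C]$ itself, for every $1$-shifted coisotropic?
\item Do the anomalies disappear when $\C$ is proper?
\end{enumerate}
We answer both affirmatively.

The cohomology of the structure sheaf of $[N/\C]$ is the differentiable cohomology $H_d^\bullet(\C)$, computed by smooth functions on the nerve \cite{Cr}. By a \emph{quantized $P_\infty$-algebra} we mean a commutative dg algebra $(\fA,d)$ with a flat $P_\infty$-structure $(\ell_k)$ such that $\ell_1=d$, and a curved $A_\infty$-structure $(\mu_k)$ on $\fA\hb$ with semiclassical limit $(\ell_k)$; see Definition \ref{def:quantized}. Morphisms are required to commute strictly with the product and with all $\ell_k$ and $\mu_k$.

\begin{introtheorem}\label{thm:A}
Every $1$-shifted coisotropic $\cc\colon\C\to\G$ determines a quantized $P_\infty$-algebra $\fA_\cc$ with
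\[
H^\bullet(\fA_\cc)\cong H^\bullet_d(\C),
\]
such that $\ell_2$ induces the Poisson bracket of $C^\infty(N)^\C$ in degree zero. If $\cc_1$ and $\cc_2$ are coisotropic Morita equivalent, in particular if they are equal, then for any auxiliary choices there are quasi-isomorphisms of quantized $P_\infty$-algebras
\[
\fA_{\cc_1}\longleftarrow\fA\longrightarrow\fA_{\cc_2}.
\]
\end{introtheorem}

Neither regularity nor source-connectedness is assumed. In the regular case, the $P_\infty$-structure restricts to that of \cite{AM} (Proposition \ref{prop:compare}). The anomalies now take values in a Morita invariant cohomology.

\begin{introtheorem}\label{thm:B}
Let $\cc\colon\C\to\G$ be a $1$-shifted coisotropic. If $H^2_d(\C)=0$, a change of base point removes the curvature of $\fA_\cc$. If in addition $H^1_d(\C)=0$, the resulting degree-zero cohomology defines a star product on $C^\infty(N)^\C$. The equivalence class of this star product depends only on the coisotropic Morita equivalence class of $\cc$.
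\end{introtheorem}

For source-simply-connected $\C$, the van Est theorem \cite[\S2]{Cr} shows that these vanishing conditions follow from $H^1(B_\cc)=H^2(B_\cc)=0$. For proper groupoids they always hold. In that case we can also treat the general coisotropics of \cite{M}, for which $A_\C\to B_\cc$ is only required to be surjective. We call these \emph{weak}.

\begin{introtheorem}\label{thm:C}
Let $\cc\colon\C\to\G$ be a weak $1$-shifted coisotropic with $\C$ proper. Then $C^\infty(N)^\C$ admits a star product whose coefficients are bidifferential operators. It therefore quantizes the sheaf of smooth functions on $N/\C$. If $\cc$ is a $1$-shifted coisotropic, this is the star product of Theorem \ref{thm:B}, and the equivalences in that theorem are given by differential operators.
\end{introtheorem}

Differential operators are understood in Grothendieck's sense for the algebra $C^\infty(N)^\C$. The groupoid $\G$ need not be proper. Theorem \ref{thm:C} applies to the quotient of any proper Hamiltonian action of a quasi-symplectic groupoid, and to any pre-Poisson submanifold with a proper stabilizer subgroupoid (\S\ref{sec:examples}). Some cases were known: quotients of Poisson manifolds by compact groups are covered by Dolgushev's equivariant formality theorem \cite{Do}, and moduli spaces of flat connections by the work of Li-Bland and \v Severa \cite{LS}. The singular symplectic quotients quantized in \cite{BHP,HIP} are of a different kind, since there the level set itself may be singular. We do not remove the cohomological hypotheses for nonproper groupoids; anomalies do occur in the Cattaneo--Felder construction, as Willwacher showed \cite{W}.

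The closest general results come from derived geometry. Melani and Safronov \cite{MS} show that a derived-algebraic $1$-shifted coisotropic has a $0$-shifted Poisson structure on its source. Pridham \cite{P1,P2} quantizes $0$-shifted Poisson structures on stacks with perfect cotangent complex, including smooth ones. Theorem \ref{thm:A} is what these results lead one to expect. We know of no comparison between the Dirac-geometric and derived definitions that would allow one to deduce it, and producing coherent data on the nerve from $L_N$ is our main task.

We borrow from Pridham the idea of describing a stack by Lie algebroids over its nerve. To make the quantizations of these algebroids strictly compatible, we work with families of Poisson structures on vector spaces, extending the coisotropic embeddings of \cite{CZ,AM}. Following \v Severa \cite{S}, such a family is a Maurer--Cartan element with coefficients in differential forms, and Kontsevich's formula quantizes it fibrewise. This quantization commutes with arbitrary base change and with the addition of a symplectic plane. The key step is that, after adding such planes, every family extends from a closed subset to the whole base. We then glue in the manner of Dupont's simplicial forms \cite{Du}.

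\subsection*{Organization of the paper}
Section \ref{sec:models} introduces Poisson models and proves their extension property. Section \ref{sec:local} quantizes a single model. In \S\ref{sec:global} we assemble models over the nerve and prove Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:star}.

\section{Poisson models for 1-shifted coisotropics}\label{sec:models}

This section attaches families of Poisson structures to a $1$-shifted coisotropic. All manifolds, including spaces of arrows, are Hausdorff and second countable. They may have components of different, bounded dimensions.

\subsection{Preliminaries on coisotropics and stacks}
We use the conventions of \cite{AM,M}. Pullbacks of Dirac structures are backward images. If $L$ is $\phi$-twisted, its gauge transform $L+\Gamma_\beta$ is $(\phi-d\beta)$-twisted, and $L^-=\{(v,-\alpha):(v,\alpha)\in L\}$ is $(-\phi)$-twisted. A multiplicative $2$-form $\omega$ has IM form $\sigma_\omega(a)=\mathsf 1^*\iota_a\omega$. With the left and right translates of $a$ normalized by $\ttt_*a^R=\rho a=-\sss_*a^L$, we have \cite[\S3.1]{M}
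\begin{equation}\label{eq:IM}
\iota_{a^R}\omega=\ttt^*\sigma_\omega a,\qquad \iota_{a^L}\omega=\sss^*\sigma_\omega a.
\end{equation}

A quasi-symplectic groupoid $(\G,\omega,\phi)$ satisfies $d\omega=\sss^*\phi-\ttt^*\phi$ and $\ttt^*L_M=\sss^*L_M+\Gamma_\omega$. A \defn{$1$-shifted coisotropic} is a morphism $\cc\colon\C\to\G$ with a $\cc^*\phi$-twisted Dirac structure $L_N$ such that $\ttt^*L_N=\sss^*L_N+\Gamma_{\cc^*\omega}$ and
\[
a\longmapsto\bigl((\rho a,\cc^*\sigma_\omega\cc_*a),(\rho\cc_*a,\sigma_\omega\cc_*a)\bigr)
\]
is a bijection from $A_\C$ onto $B_\cc=\{((u,\cc^*\beta),(\cc_*u,\beta))\in L_N\times L_M\}$. It is \defn{weak} if this map is only assumed surjective.

It is convenient to pass to the graph. On $\HH=\C\times\G\tto X=N\times M$, put
\[
\Omega=\pr_2^*\omega-\pr_1^*\cc^*\omega,\qquad
\eta=\pr_2^*\phi-\pr_1^*\cc^*\phi,\qquad L=L_N^-\times L_M,
\]
and let $\kappa=(\id,\cc)\colon\C\to\HH$. Then $L$ is $\eta$-twisted, $(\rho,\sigma_\Omega)$ maps $A_\HH$ to $L$, and
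\begin{equation}\label{eq:graph}
d\Omega=\sss^*\eta-\ttt^*\eta,\qquad \ttt^*L=\sss^*L+\Gamma_\Omega,\qquad \kappa^*\Omega=0,\qquad\kappa^*\eta=0.
\end{equation}
For $a\in A_\C$, write $\xi_a=\sigma_\Omega\kappa_*a$. By \cite[\S2.3]{AM}, the map $a\mapsto(\kappa_*\rho a,\xi_a)$ is an isomorphism of Lie algebroids
\begin{equation}\label{eq:nondeg}
A_\C\cong\{(\kappa_*v,\xi)\in L:\kappa^*\xi=0\}\subset L.
\end{equation}
The Poisson bracket of \cite[\S3]{AM} on $C^\infty(N)^\C$ reads
\begin{equation}\label{eq:bracket}
\{f,g\}=df(v_g),\quad\text{where }(\kappa_*v_g,\xi)\in L\text{ for some $\xi$ with }\kappa^*\xi=-dg.
\end{equation}

Let $\X=[N/\C]$ and $\fH=[X/\HH]$. A map $x\colon P\to\X$ is a principal $\C$-bundle over $P$ \cite{BX}. A local section of this bundle is called a \defn{lift} and gives a local map $\tilde x$ to $N$. Two lifts $\tilde x,\tilde x'$ are related by a unique local map $g$ to $\C$ with $\sss g=\tilde x$ and $\ttt g=\tilde x'$. The map $x$ is a submersion if its lifts are transverse to the anchor of $A_\C$. In that case $P$ carries the Lie algebroid $B_P$ of the groupoid $P\times_\X P$. In a lift,
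\[
B_P=\{(w,a)\in TP\oplus\tilde x^*A_\C:\tilde x_*w=\rho a\},
\]
and a change of lift identifies $(w,a)$ with $(w,a')$, where
\begin{equation}\label{eq:transition}
g_*w=a'^R-a^L.
\end{equation}
Maps over $\X$ induce morphisms of these Lie algebroids, and $B_N=A_\C$.

\subsection{Models}
A \defn{primitive} of a map $F\colon Y\to\fH$ assigns to every lift $\tilde F$ a $2$-form $\beta$ on its domain, compatibly with restriction, so that
\[
d\beta=\tilde F^*\eta,\qquad \beta'=\beta-G^*\Omega
\]
whenever $G$ relates $\tilde F$ to $\tilde F'$. Over the domain of a given lift, any solution of the first equation determines a primitive. By \eqref{eq:graph},
\[
D=\tilde F^*L+\Gamma_\beta
\]
is independent of the lift. It is an untwisted Dirac structure wherever $\tilde F$ is transverse to the anchor of $L$. For $w\in TY$ and $a\in A_\HH$ with $\tilde F_*w=\rho a$, set
\[
j(w,a)=(w,\tilde F^*\sigma_\Omega a+\iota_w\beta)\in D.
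\]
This is also independent of the lift: \eqref{eq:IM} and \eqref{eq:transition}, applied to $\HH$, give $\iota_wG^*\Omega=\tilde F'^*\sigma_\Omega a'-\tilde F^*\sigma_\Omega a$.

\begin{definition}\label{def:model}
Let $z\colon Z\to\X$ be a map. A \defn{premodel} over $Z$ consists of the following data, all taken as germs along $Z$.
\begin{enumerate}
\item A map $x\colon S=Z\times\R^v\to\X$ extending $z$, whose restriction to each fibre $S_p$, $p\in Z$, is a submersion. The projection $B_S|_Z\to TZ$ is then onto, and we denote its kernel by $E$.
\item A map $F\colon Y=S\times_ZE^*\to\fH$ extending $\kappa\circ x$ from the zero section $S$.
\item A primitive $\beta$ of $F$ whose pullback to $S$ vanishes in every \defn{adapted} lift, that is, every lift $\tilde F$ extending some $\kappa\circ\tilde x$.
\end{enumerate}
Here ``extending'' includes the choice of an isomorphism of principal bundles. In an adapted lift, $j$ induces the map
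\[
j\colon B_S\to D|_S,\qquad j(w,a)=(w,\tilde F^*\xi_a+\iota_w\beta),
\]
whose covector part is conormal to $S$. The conormal bundle of $S$ is the pullback of $E$, so this covector part defines an endomorphism $\nu$ of $E$. The premodel is a \defn{model} if $\nu=\id$.
\end{definition}

We write $u^i$ for the coordinates on $\R^v$ and $y$ for a point of $E^*$. The integer $v$ may take finitely many different values on the components of $Z$. An isomorphism of models is a pair of isomorphisms of the principal bundles $x$ and $F$ respecting all the data. Models glue over finite open covers of $Z$, and pull back along any map $Z'\to Z$.

A model can also be \defn{stabilized}: replace $S$ by $S\times\R$ with new coordinate $u'$, compose $x$ and $F$ with the projections, and add $du'\wedge dy'$ to $\beta$. Here $E$ becomes $E\oplus\R$, and $y'$ is the new coordinate on its dual. The result is a model because $j(\partial_{u'})=(\partial_{u'},dy')$. We use the word stabilization for any finite iteration of this operation.

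\begin{lemma}\label{lem:poisson}
For a model, the following hold near $Z$.
\begin{enumerate}
\item $D$ is a Dirac structure transverse to $V\oplus V^\circ$, where $V$ is the vertical bundle of $Y\to Z$. In particular, it induces a Poisson structure $\pi_p$ on each fibre $Y_p$.
\item The map $j$ embeds $B_S$ as a Lie subalgebroid of $D$. Projecting the vector part of $j$ to $TZ$, and keeping its covector part, identifies $B_S$ with the pullback of $TZ\oplus E$ to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work at $p\in Z$ in an adapted lift. Let $w\in T_pS_p$ and $(\tilde F_*w,\xi)\in L$. Pairing with the elements \eqref{eq:nondeg} shows that
\begin{equation}\label{eq:kills}
\kappa^*\xi\ \text{ annihilates }\ \rho(A_\C).
\end{equation}
Suppose also that $\tilde F^*\xi$ vanishes on $T_pS_p$. Since $\tilde x_*T_pS_p+\rho(A_\C)=TN$, we get $\kappa^*\xi=0$. By \eqref{eq:nondeg}, $\xi=\xi_a$ for an element $e=(w,a)\in E_p$.

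Apply this to $(0,\xi)\in L$ such that $\tilde F^*\xi$ vanishes on all of $T_pY_p$. The corresponding $e$ has $\nu(e)=0$, so $\xi=0$. Hence $\tilde F$ is transverse to the anchor of $L$. It follows that $D$ is a Dirac structure, isomorphic to the pullback Lie algebroid of $L$ along $\tilde F$. By \eqref{eq:nondeg}, $j$ is then an embedding of Lie algebroids.

Now let $(w,\tilde F^*\xi+\iota_w\beta)\in D\cap(V\oplus V^\circ)$ at $p$. Pairing with $j(E_p)$ and using $\nu=\id$ shows that $w\in T_pS_p$. As $\beta$ pulls back to zero on $S$, the covector $\tilde F^*\xi$ vanishes on $T_pS_p$. By the first paragraph, our element is $j(e)$ for some $e\in E_p$. Its covector part lies in $V^\circ$, so $\nu(e)=0$ and $e=0$. This proves (1), transversality being an open condition. The map in (2) is injective by (1), and the two bundles have the same rank.
\end{proof}

\subsection{Extension of models}
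The next proposition is the source of both existence and uniqueness in Theorem \ref{thm:A}.

\begin{proposition}\label{prop:extend}
Let $K\subset Z$ be closed, and let $\M$ be a model over a neighbourhood $U$ of $K$. There is a model over $Z$ that is isomorphic near $K$ to a stabilization of $\M$. In particular, taking $K=\varnothing$, models always exist.
\end{proposition}

\begin{proof}
Since $Z$ has finite covering dimension, it has a finite open cover $O_1,\dots,O_r$ with the following property: $z$ has a lift over $O_i$, and $\kappa\tilde z$ maps each component of $O_i$ into a product of coordinate charts of $N$ and $M$. Let $(\chi_i)$ be a subordinate partition of unity. A section of a submersion extends from a closed submanifold to a neighbourhood. Hence any $x$ extending $z$ has a lift over $O_i$ with values in these charts, and any $F$ extending $\kappa x$ has an adapted one.

\emph{Step 1: the map $x$.} Choose $\chi\in C^\infty(Z)$ supported in $U$ and equal to $1$ on a neighbourhood $U_1$ of $K$. The map $x(p,\chi(p)u)$ extends by $z(p)$ over all of $Z$; call the extension $x$ again. Choose $\chi'$ supported in $U_1$ and equal to $1$ on a neighbourhood $U_2$ of $K$. For $i=1,\dots,r$ in turn, adjoin new fibre variables $u'\in\R^{\dim N}$ and replace the lift $\tilde x$ over $O_i$ by
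\[
\tilde x+(1-\chi')\chi_i\,u'.
\]
Nothing changes outside the support of $\chi_i$, so this defines a map to $\X$. Setting $u'=0$ recovers the preceding map, so fibrewise submersivity is never lost. At the end it holds at every $p$: either $p\in U_1$, or some $(1-\chi')\chi_i$ is nonzero at $p$. Over $U_2$, the new $x$ is that of a stabilization of $\M$.

\emph{Step 2: a premodel.} Over $U_2$ we have the data $(F,\beta)$ of this stabilization. Pull them back by $(p,u,y)\mapsto(p,u,\chi''(p)y)$, where $\chi''$ is supported in $U_2$ and equals $1$ near $K$. Outside the support of $\chi''$, the result is the map $\kappa\circ x\circ\pr_S$, with the primitive that vanishes in the lifts $\kappa\circ\tilde x\circ\pr_S$. By \eqref{eq:graph}, this pair is defined over all of $Z$. Gluing gives a premodel for which $\Theta=\id-\nu$ vanishes near $K$.

\emph{Step 3: the normalization.} We add $\chi_i\Theta$ to $\nu$, for $i=1,\dots,r$ in turn. Work in an adapted lift over $O_i$. By \eqref{eq:nondeg}, the bundle map $E\to\R^v\oplus T^*X$, $(w,a)\mapsto(w,\xi_a)$, is injective. Using a left inverse, choose bundle maps $\lambda_1\colon E^*\to TX$ and $\lambda_2\colon E^*\to(\R^v)^*$, vanishing wherever $\chi_i\Theta$ does, such that
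\begin{equation}\label{eq:correct}
\xi_a(\lambda_1y)+\langle\lambda_2y,w\rangle=\chi_i\langle y,\Theta e\rangle\qquad\text{for }e=(w,a)\in E.
\end{equation}
In coordinates, put $\Phi(s,\cdot)=\tilde F+s\lambda_1y$ for $s\in[0,1]$. Replace $\tilde F$ by $\Phi(1,\cdot)$, and $\beta$ by
\[
\beta+\int_0^1\iota_{\partial_s}\Phi^*\eta\,ds-d\langle\lambda_2y,du\rangle.
\]
The homotopy formula shows that this is a primitive of the new map. The integral vanishes at the points of $S$, because $\partial_s\Phi=0$ there, and the last term pulls back to zero on $S$. The data are unchanged near $K$ and outside the support of $\chi_i$, so we again have a premodel over $Z$. The value of $\nu(e)$ on $y$ increases by the left side of \eqref{eq:correct}. After $r$ steps, $\nu=\id$.
\end{proof}

\subsection{Morita invariance of models}
We recall from \cite[\S2.2]{AM} what a \defn{coisotropic Morita equivalence} between $\cc_1$ and $\cc_2$ provides. There are Morita morphisms $\psi_i\colon\mathcal K\to\C_i$ and $\varphi_i\colon\mathcal L\to\G_i$, a morphism $h\colon\mathcal K\to\mathcal L$, natural transformations $\theta_i\colon\cc_i\psi_i\Rightarrow\varphi_ih$, and a $2$-form $\lambda$ on $\mathcal L^0$. With $\delta=\theta_1^*\omega_1-\theta_2^*\omega_2-h^*\lambda$, they satisfy
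\begin{align*}
\varphi_1^*\omega_1-\varphi_2^*\omega_2&=(\ttt^*-\sss^*)\lambda,&
\varphi_1^*\phi_1-\varphi_2^*\phi_2&=-d\lambda,\\
\varphi_1^*L_{M_1}&=\varphi_2^*L_{M_2}+\Gamma_\lambda,&
\psi_2^*L_{N_2}&=\psi_1^*L_{N_1}+\Gamma_\delta.
\end{align*}
In particular, the two morphisms of stacks $\kappa_i\colon\X_i\to\fH_i$ are identified.

\begin{lemma}\label{lem:morita}
Under this identification, models for $\cc_1$ correspond to models for $\cc_2$. The correspondence preserves $Y$, $D$ and $j$, and commutes with isomorphisms, pullback and stabilization.
\end{lemma}

\begin{proof}
Naturality of $\theta_i$ and the properties of $\omega_i$ give
\[
(\ttt^*-\sss^*)\theta_i^*\omega_i=(\varphi_ih)^*\omega_i-(\cc_i\psi_i)^*\omega_i,\qquad
d\theta_i^*\omega_i=(\cc_i\psi_i)^*\phi_i-(\varphi_ih)^*\phi_i.
\]
Pull $(\Omega_i,\eta_i,L_i)$ back to $\mathcal K\times\mathcal L$ and set $\tau=\pr_1^*\delta+\pr_2^*\lambda$. The preceding identities become
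\[
\Omega_1-\Omega_2=(\ttt^*-\sss^*)\tau,\qquad \eta_1-\eta_2=-d\tau,\qquad L_1=L_2+\Gamma_\tau.
\]
Every lift is locally induced by a lift $\tilde F$ to $\mathcal K^0\times\mathcal L^0$. For these, $\beta_2=\beta_1+\tilde F^*\tau$ is therefore a bijection between primitives, and it preserves $D$. It preserves $j$ because $\sigma_{\Omega_1}a-\sigma_{\Omega_2}a=\iota_{\rho a}\tau$.

Finally, take a lift with $\tilde F|_S=(\tilde x,h\tilde x)$. Its image in $N_i\times M_i$ differs along $S$ from an adapted lift by the arrow $(\mathsf 1,\theta_i\tilde x)$. So condition (3) of Definition \ref{def:model} says that $\beta_i$ pulls back to $-\tilde x^*\theta_i^*\omega_i$ on $S$. Since $\tilde F^*\tau$ pulls back to $\tilde x^*(\theta_1^*\omega_1-\theta_2^*\omega_2)$, the two conditions are equivalent.
\end{proof}

\section{Quantization of a Poisson model}\label{sec:local}

We now associate a quantized $P_\infty$-algebra with each model. No further choice enters, which is what will allow us to glue.

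\subsection{Preliminaries on quantized \texorpdfstring{$P_\infty$}{P-infinity}-algebras and formality}
Our signs for $P_\infty$-algebras, higher derived brackets and curved $A_\infty$-algebras are those of \cite[\S\S4.1, 4.3, 5.1]{AM}. As there, $\Alt_k$ is the unnormalized graded antisymmetrization.

\begin{definition}\label{def:quantized}
A \defn{quantized $P_\infty$-algebra} is a nonnegatively graded commutative dg algebra $(\fA,d)$, with product $m$, equipped with a flat $P_\infty$-structure $(\ell_k)$ with $\ell_1=d$ and a curved $A_\infty$-structure $(\mu_k)$ on $\fA\hb$ with multidifferential coefficients, such that
\begin{equation}\label{eq:limit}
\begin{gathered}
\mu_0=O(\hbar),\quad\mu_1=d+O(\hbar),\quad\mu_2=m+O(\hbar),\quad\mu_k=O(\hbar^{k-1})\ \ (k\ge3),\\
\mu_k\circ\Alt_k=(-1)^{(k-1)(k-2)/2}\,\hbar^{k-1}\ell_k+O(\hbar^k)\quad(k\ge1).
\end{gathered}
\end{equation}
A \defn{morphism} is an algebra homomorphism commuting with all $\ell_k$ and $\mu_k$. It is a quasi-isomorphism if it is one for $d$.
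\end{definition}

The rescaled operations $\hbar^{2-k}\mu_k$ form a quantization in the normalization of \cite{AM}, with $\epsilon=\hbar$.

Let $\mathcal O=\R\llbracket u^1,\dots,u^v\rrbracket\otimes\wedge(\zeta^1,\dots,\zeta^r)$, with $|\zeta^a|=1$. We use two results of Cattaneo and Felder \cite[\S4 and Appendix]{CF}. The first is the \emph{Fourier transform} $\partial_{y_a}\mapsto\zeta^a$, $y_a\mapsto-\partial_{\zeta^a}$. It is a $GL_r$-equivariant isomorphism from the graded Lie algebra of formal multivector fields in the variables $(u,y)$ onto that of multiderivations of $\mathcal O$, completed with respect to arity. The second is the graded version of Kontsevich's $L_\infty$-morphism $\U$ from multiderivations to multidifferential operators on $\mathcal O$. It has the following properties.
\begin{itemize}
\item[(F1)] $\U_1$ is the Hochschild--Kostant--Rosenberg map. If $\alpha_i$ has arity $k_i$, then $\U_n(\alpha_1,\dots,\alpha_n)$ has arity $\sum k_i-2n+2$. It is a sum of contractions along graphs with $\sum k_i$ edges, with weights independent of $v$ and $r$. In particular, $\U$ is equivariant under linear changes of coordinates, and is unaffected by adjoining variables that do not occur in its inputs.
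\item[(F2)] For $n\ge2$, $\U_n(\alpha_1,\dots,\alpha_n)=0$ if all the $\alpha_i$ are vector fields, or if one of them is a linear vector field.
\end{itemize}
Property (F2) is proved in \cite[\S7]{K} by showing that the relevant weights vanish, so it holds equally in the graded case.

\subsection{The algebra of a model}
For a model $\M$ over $Z$, set
\[
\fa(\M)=\Omega^\bullet\bigl(Z,\ \R\llbracket u\rrbracket\otimes\wedge^\bullet E^*\bigr),
\]
with the total grading. Lemma \ref{lem:poisson}(2) identifies it with the algebra of Taylor expansions along $Z$ of sections of $\wedge^\bullet B_S^*$.

\begin{proposition}\label{prop:local}
The algebra $\fa(\M)$ is a quantized $P_\infty$-algebra whose differential is the Chevalley--Eilenberg differential of $B_S$. Isomorphisms of models, pullback along maps $Z'\to Z$, and the inclusion of $\fa(\M)$ into the algebra of a stabilization are morphisms. The order of each coefficient of each $\mu_k$ is bounded independently of $\M$.
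\end{proposition}

\begin{proof}
Trivialize $E$ over an open set $U\subset Z$, so that $Y|_U=U\times Y_0$. By Lemma \ref{lem:poisson}(1), $D$ is the graph of a skew-symmetric form $\gamma$ on $TU\oplus T^*Y_0$. We view $\gamma$ as a differential form on $U$ with values in multivector fields on $Y_0$. Its components are the bivectors $\pi_p$, a connection $1$-form, and a function-valued $2$-form. Since $D$ is Dirac,
\begin{equation}\label{eq:MC}
d_U\gamma+\tfrac12[\gamma,\gamma]=0,
\end{equation}
and the Chevalley--Eilenberg differential of $D$ is $d_U+[\gamma,\cdot\,]$; see \cite[\S3]{S} and \cite[\S6]{LWX}.

Take the Taylor expansion at $u=y=0$, apply the Fourier transform, and write $\gamma=\sum_k\gamma_k$ with $\gamma_k$ of arity $k$. The component $\gamma_0$ is the restriction of $\gamma$ to $TU\oplus TS^\circ$ along $S$. By Lemma \ref{lem:poisson}(2), the part of $D$ lying over this subbundle is $j(B_S)$, which is contained in $TS\oplus TS^\circ$. Hence $\gamma_0=0$.

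Let $\ell_1=d_U+\gamma_1$, and for $k\ge2$ let $\ell_k$ be the multiderivation $\gamma_k$. With the signs of \cite[\S4.3]{AM}, these are the higher derived brackets of $d_U+\gamma$, and \eqref{eq:MC} says that they form a flat $P_\infty$-structure. Restriction of cochains from $D$ to $B_S$ is the projection to arity zero, so $\ell_1$ is the differential of $B_S$.

The bracket lowers the sum of the arities by one. Thus $\gamma_\hbar=\sum_{k\ge1}\hbar^{k-1}\gamma_k$ also solves \eqref{eq:MC}. Extend $\U$ linearly over $\Omega^\bullet(U)$, and put
\begin{equation}\label{eq:mu}
\mu=m+d_U+\sum_{n\ge1}\frac1{n!}\,\U_n(\gamma_\hbar,\dots,\gamma_\hbar).
\end{equation}
By (F1), the $n$-th term contributes to $\mu_k$ only in order $\hbar^{n+k-2}$, through graphs with $2n+k-2$ edges. So each coefficient is a finite sum, of order bounded independently of $\M$. Since $\U$ is an $L_\infty$-morphism and commutes with $d_U$, equation \eqref{eq:MC} gives $[\mu,\mu]=0$. For $k\ge1$, the leading contribution to $\mu_k$ from the sum is $\hbar^{k-1}\U_1(\gamma_k)$, whose antisymmetrization is the one stated in \eqref{eq:limit}; see \cite[\S5.2]{AM} for the sign. For $k=0$, the first two contributions are $\gamma_0=0$ and $\frac12\U_2(\gamma_1,\gamma_1)=0$. This proves \eqref{eq:limit}.

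A change of frame $g\colon U\to GL_r$ replaces $\gamma$ by $g_*\gamma+\vartheta$, where $\vartheta=g\,d_U\,g^{-1}-d_U$ is a $1$-form with values in linear vector fields. By (F2), $\vartheta$ contributes only to the term $n=1$ of \eqref{eq:mu}. By equivariance, $g$ therefore intertwines the two structures $\mu$, and likewise the two structures $\ell$. So both are defined over $Z$, and they depend only on $Y$ and $D$.

Pulling back a model pulls back $\gamma$, so it induces a morphism. A stabilization adds the linear vector field $\pm\zeta'\partial_{u'}$ to $\gamma$. By (F2), this affects only $\ell_1$ and $\mu_1$, where it annihilates elements independent of $u'$. By (F1), the inclusion is a morphism.
\end{proof}

To compute cohomology, we use an Euler-like section in the sense of \cite{BLM}.

\begin{lemma}\label{lem:res}
Suppose that $z\colon Z\to\X$ is a submersion. Restriction along $B_Z\to B_S$ is a surjective $C^\infty(Z)$-linear map of dg algebras
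\[
\res\colon\fa(\M)\longrightarrow\Gamma(\wedge^\bullet B_Z^*),
\]
compatible with stabilization and with pullback along submersions. Its kernel has a contracting homotopy that does not increase supports in $Z$.
\end{lemma}

\begin{proof}
The compatibilities hold because all the maps involved are pullbacks along Lie algebroid morphisms induced by maps over $\X$. Since $z$ is a submersion, $Z$ is transverse to the anchor of $B_S$. Thus the $1$-cochains $du^i:=\ell_1u^i$ are independent along $Z$, with common kernel $B_Z$. So $\res$ is onto, and its kernel $I$ is the ideal generated by the $u^i$ and $du^i$. The $I$-adic filtration is complete, because the $du^i$ are odd.

Choose sections $b_i$ of $B_S$ with $du^i(b_k)=\delta^i_k$, and let $\iota$ be contraction with $\sum u^ib_i$. The derivation $\mathcal E=[\ell_1,\iota]$ maps $\fa(\M)$ into $I$ and fixes $u^i$ and $du^i$. Hence it acts on $I^n/I^{n+1}$ by multiplication by $n$. It is therefore invertible on $I$, over every open subset of $Z$, and $\mathcal E^{-1}\iota$ is the required homotopy.
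\end{proof}

An invariant function $f\in C^\infty(N)^\C$ is a function on $\X$, so it defines a cocycle $x^*f\in\fa(\M)^0$.

\begin{lemma}\label{lem:bracket}
For $f,g\in C^\infty(N)^\C$, the value of $\ell_2(x^*f,x^*g)$ along $Z$ is $z^*\{f,g\}$.
\end{lemma}

\begin{proof}
Let $\hat f,\hat g$ be the pullbacks of $x^*f,x^*g$ to $Y_p$. The value at $p$ is $\pi_p(d\hat f,d\hat g)=d\hat g(w)$, where $w=\pi_p(d\hat f,\cdot\,)$. By invariance, $d\hat f$ annihilates the vector parts of $j(E_p)$. Pairing $(w,d\hat f)$ with $j(E_p)$ then shows that $w\in T_pS_p$.

In an adapted lift, there is $(\kappa_*\tilde x_*w,\xi)\in L$ such that $\kappa^*\xi=df$ on $\tilde x_*T_pS_p$. Both covectors annihilate $\rho(A_\C)$, by \eqref{eq:kills} and invariance, so $\kappa^*\xi=df$. We may thus take $v_f=-\tilde x_*w$ in \eqref{eq:bracket}, and $d\hat g(w)=-dg(v_f)=\{f,g\}$.
\end{proof}

\section{Quantization of the coisotropic stack}\label{sec:global}

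We glue the algebras of \S\ref{sec:local} over the nerve of an atlas, compute the cohomology of the result, and prove Theorem \ref{thm:A}.

\subsection{Systems of models}
Let $P\to\X$ be a surjective submersion. The $(k+1)$-fold fibre products $P_k=P\times_\X\dots\times_\X P$ form the nerve of a Lie groupoid $\C_P\tto P$, and $\C_N=\C$. Put
\[
Z_k=\Delta^k\times P_k,\qquad \Delta^k=\Bigl\{t\in\R^{k+1}:t_i>0,\ \sum t_i=1\Bigr\}.
\]
For a nonempty $I\subset\{0,\dots,k\}$, let $q_I\colon Z_k\to Z_{|I|-1}$ keep the vertices and coordinates indexed by $I$, and divide the latter by their sum. The maps $q_I$ are submersions over $\X$, and they compose in the evident way. We say that something holds \defn{near the face $I$} if it holds on
\[
W_I(\delta)=\{t_i<\delta\text{ for all }i\notin I\}\subset Z_k
\]
for some $\delta>0$.

\begin{definition}
A \defn{system} consists of a model $\M_k$ over each $Z_k$ and, for each proper face $I$, an isomorphism near $I$ between $\M_k$ and a stabilization of $q_I^*\M_{|I|-1}$. For $J\subset I$, the isomorphism for $J$ must agree, near $J$, with the composite of the one for $I$ and the pullback of the one for the face $J$ of $I$.

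The \defn{algebra of the system} is
\[
\fA=\Bigl\{(a_k)\in\prod_{k\ge0}\fa(\M_k):a_k=q_I^*a_{|I|-1}\text{ near every proper face }I\Bigr\},
\]
where the product is taken degree by degree, and the inclusions into stabilizations are understood.
\end{definition}

By Proposition \ref{prop:local}, each coefficient of each operation preserves these conditions. So $\fA$ is a quantized $P_\infty$-algebra. The same definitions apply to any family of open and closed subsets $Q_k\subset P_k$ that is stable under the face maps.

\begin{proposition}\label{prop:system}
Every system over such a family $Q_\bullet$ extends to a system over $P_\bullet$. The restriction between their algebras is a surjective morphism.
\end{proposition}

\begin{proof}
Suppose that the system has been extended in levels below $k$. We work over $\Delta^k\times(P_k\setminus Q_k)$. Stabilize the models $q_I^*\M_{|I|-1}$, for all proper faces $I$, to a common value of $v$. For small $\delta$, we have $W_I(\delta)\cap W_J(\delta)=W_{I\cap J}(\delta)$, and this set is empty if $I\cap J=\varnothing$. Moreover, $q_I$ sends it as close as we like to the face $I\cap J$. The isomorphisms in lower levels therefore identify the models on overlaps, and their compatibility is the cocycle condition. We obtain a model over $\{\min t_i<\delta\}$. Apply Proposition \ref{prop:extend} to the closed set $\{\min t_i\le\delta/2\}$ to get $\M_k$.

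In the same way, compatible elements in lower levels glue to an element over $\{\min t_i<\delta\}$ for small $\delta$. Multiplying by a cutoff function of $t$ extends it to $Z_k$. This proves surjectivity by induction.
\end{proof}

Taking $Q_\bullet$ empty shows that systems exist. We define $\fA_\cc$ to be the algebra of a system for $P=N$.

\subsection{Cohomology and Morita invariance}

\begin{proposition}\label{prop:cohomology}
The algebra $\fA$ of a system has a quasi-isomorphism to the differentiable cochain complex $C^\infty(P_\bullet)$, compatible with restriction to open and closed subsets of $P$ that cover $\X$. In degree zero it is $(a_k)\mapsto a_0|_{u=0}$.
\end{proposition}

\begin{proof}
Define $\mathfrak B$ in the same way as $\fA$, with $\Gamma(\wedge^\bullet B_{Z_k}^*)$ in place of $\fa(\M_k)$. Let $\mathfrak T$ be the total complex of the double complex $\Gamma(\wedge^qB_{P_k}^*)$. We show that the maps
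\[
\fA\xrightarrow{\ \res\ }\mathfrak B\xrightarrow{\ \int\ }\mathfrak T\longrightarrow C^\infty(P_\bullet)
\]
are quasi-isomorphisms, the last being the projection to $q=0$.

To define $\int$, note that $B_{Z_k}=T\Delta^k\times B_{P_k}$. The $k$-th component of an element of $\mathfrak B$ is thus a form on $\Delta^k$ with values in $\Gamma(\wedge^\bullet B_{P_k}^*)$. It extends smoothly to the closed simplex, and its restrictions to the faces are the pullbacks of the preceding component. By Stokes' theorem, integration over the simplices is a chain map, with the usual signs.

Filter the first three complexes by the lowest level at which an element is nonzero. These filtrations are complete. By the cutoff argument in Proposition \ref{prop:system}, the $k$-th graded pieces of $\fA$ and $\mathfrak B$ consist of all elements over $Z_k$ supported in a set $C\times P_k$ with $C\subset\Delta^k$ compact. On these pieces, $\res$ is a quasi-isomorphism by Lemma \ref{lem:res}, and $\int$ is one by the Poincar\'e lemma with compact supports. By completeness, $\res$ and $\int$ are quasi-isomorphisms.

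It remains to show that $\Gamma(\wedge^qB_{P_\bullet}^*)$ is exact for each $q>0$. The fibre of $B_{P_k}$ at a simplex with vertices $p_0,\dots,p_k$ is $\bigoplus_i(B_P)_{p_i}$, and the face maps forget summands. A cochain thus decomposes according to its exterior degree at each vertex. Call a vertex \emph{marked} if this degree is positive. The simplicial differential $\partial$ is the alternating sum of the omissions of unmarked vertices. If $p_n$ is the first marked vertex, put
\[
(H\alpha)(p_0,\dots,p_k)=(-1)^n\alpha(p_0,\dots,p_{n-1},p_n^\circ,p_n,\dots,p_k),
\]
where $p_n^\circ$ is an unmarked copy of $p_n$, joined to it by the unit arrow. In $H\partial\alpha+\partial H\alpha$, the term omitting $p_n^\circ$ is $\alpha$, and the other terms cancel in pairs. Hence $H$ is a contraction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:cohomology} gives $H^\bullet(\fA_\cc)\cong H_d^\bullet(\C)$. An invariant function $f$ corresponds to the cocycle $(x^*f)_k$. The bracket of two such cocycles is again a cocycle, so it is determined by its value on $Z_0=N$. By Lemma \ref{lem:bracket}, it is the cocycle of $\{f,g\}$.

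Let $\cc_1$ and $\cc_2$ be coisotropic Morita equivalent, each with a chosen system. By Lemma \ref{lem:morita}, we may regard both as systems for $\cc_1$, over two atlases $N_1,N_2$ of one stack. Set $P=N_1\sqcup N_2$ and $Q_k=(N_1)_k\sqcup(N_2)_k$. Proposition \ref{prop:system} gives a system over $P_\bullet$, with algebra $\fA$, and a surjective morphism
\begin{equation}\label{eq:span}
\fA\longrightarrow\fA_{\cc_1}\times\fA_{\cc_2}.
\end{equation}
The inclusions $\C_i\to\C_P$ are essential equivalences, so they induce isomorphisms on differentiable cohomology \cite[Theorem 1]{Cr}. By Proposition \ref{prop:cohomology}, both components of \eqref{eq:span} are quasi-isomorphisms.
\end{proof}

In particular, $H_d^\bullet(\C)$ carries a Morita invariant graded Lie bracket extending \eqref{eq:bracket}.

\subsection{Comparison with the Lie algebroid complex}
Projection to level zero is a morphism $\fA_\cc\to\fa(\M_0)$, and the target computes $H^\bullet(B_\cc)$ by Lemma \ref{lem:res}. The following proposition identifies its $P_\infty$-structure. It is not needed for the main theorems.

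\begin{proposition}\label{prop:compare}
Suppose that $\cc$ is regular, and give $\fa_\cc$ the $P_\infty$-structure of \cite[\S4.7]{AM}, using a normalized tubular neighbourhood. The system can be chosen so that there is a strict quasi-isomorphism of $P_\infty$-algebras $\fa_\cc\to\fa(\M_0)$.
\end{proposition}

\begin{proof}
The structure on $\fa_\cc$ consists of the derived brackets of a Poisson structure $\pi_\Sigma$ on a neighbourhood $\Sigma$ of $N$ in $B_\cc^*$. By its construction in \cite[\S4.6]{AM},
\[
\Gamma_{\pi_\Sigma}=F_\Sigma^*L+\Gamma_{\beta_\Sigma},
\]
where $F_\Sigma\colon\Sigma\to X$ extends $\kappa$, $d\beta_\Sigma=F_\Sigma^*\eta$, and $\beta_\Sigma$ pulls back to zero on $N$. (In the notation used there, $\beta_\Sigma$ is the pullback of $\lambda+\widehat\Omega$.) The identification of $B_\cc$ with the conormal bundle of $N$ is $a\mapsto F_\Sigma^*\xi_a+\iota_{\rho a}\beta_\Sigma$.

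Choose a bundle $W$ with $TN\oplus W$ trivial, and connections on $TN$, $B_\cc$ and $W$. Let $S=TN\oplus W$, and let $x$ be the exponential map of $TN$ composed with the projection. Then $E=B_\cc\oplus W$. Define $\varepsilon\colon Y\to\Sigma$ by forgetting the components $(w,y')\in W\oplus W^*$ and transporting the $B_\cc^*$-component along the geodesic. The pair
\[
F=F_\Sigma\circ\varepsilon,\qquad\beta=\varepsilon^*\beta_\Sigma-d\langle y',\nabla w\rangle
\]
is a model $\M_0$ over $N$. It extends to a system by Proposition \ref{prop:system}.

Its element $\gamma$ is the sum of three terms: the fibrewise pullback of $\pi_\Sigma$, the connection on $TN\oplus B_\cc^*$ whose horizontal leaves are the fibres of $\varepsilon$, and the contribution of $W$. The last two have arity one after the Fourier transform, because $\varepsilon$ is linear on the fibres of $Y\to S$ and $\langle y',\nabla w\rangle$ is bilinear. So the map $\fa_\cc\to\fa(\M_0)$ induced by $\varepsilon$ commutes with $\ell_k$ for $k\ge2$. It is also the pullback along $B_S\to B_\cc$. Hence it commutes with $\ell_1$ and is a right inverse of the quasi-isomorphism $\res$.
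\end{proof}

\section{Star products on invariant functions}\label{sec:star}

We now pass from $\fA_\cc$ to an associative deformation of $R=C^\infty(N)^\C$. A \defn{star product} is an associative $\R\hb$-bilinear product on $R\hb$ with
\[
f\star g=fg+O(\hbar),\qquad f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2).
\]
An \defn{equivalence} is an isomorphism of the form $\id+O(\hbar)$. Every such product has a unit, which can be made equal to $1$ by an equivalence consisting of multiplication operators.

\subsection{Removing the anomalies}
The next two lemmas adapt the obstruction argument of \cite[Corollary 3.3]{CF}. For $a\in\hbar\,\fA^1\hb$, let $\mu^a$ be the change of base point obtained by inserting $a$ in all possible slots. We call $a$ \defn{flat} if $\mu_0^a=0$.

\begin{lemma}\label{lem:lift}
Let $\fA\to\fA'$ be a surjective morphism of quantized $P_\infty$-algebras whose kernel $J$ has $H^2(J)=0$. Then every flat base point of $\fA'$ lifts to a flat base point of $\fA$.
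\end{lemma}

\begin{proof}
Choose any lift $a$. Then $\mu_0^a=\hbar^nb+O(\hbar^{n+1})$, with $n\ge1$ and $b\in J^2$. The relation $\mu_1^a(\mu_0^a)=0$ gives $db=0$, so $b=de$ with $e\in J^1$. By \eqref{eq:limit}, replacing $a$ by $a-\hbar^ne$ changes the curvature by $-\hbar^nde+O(\hbar^{n+1})$. Iterating gives a flat lift.
\end{proof}

\begin{lemma}\label{lem:star}
Suppose that $H^1(\fA)=0$. Let $a$ be a flat base point, and let $\Av\colon\fA^0\to R=H^0(\fA)$ be a linear retraction. Then $\Av$ maps $\ker\mu_1^a\subset\fA^0\hb$ bijectively onto $R\hb$. If $\sigma$ is the inverse bijection, then
\[
f\star g=\Av\mu_2^a(\sigma f,\sigma g)
\]
is a star product for the bracket $\ell_2$. If $\Av$ is $R$-linear, the coefficients of $\sigma$ and $\star$ are differential and bidifferential operators over $R$.
\end{lemma}

\begin{proof}
The leading coefficient of an element of $\ker\mu_1^a$ lies in $R$, so $\Av$ is injective on this kernel. Since $H^1(\fA)=0$, the differential maps $\ker\Av$ bijectively onto the space of $1$-cocycles. Let $H$ be its inverse, and write $\mu_1^a=d+\sum_{n\ge1}\hbar^n\partial_n$. Let $\sigma_0$ be the inclusion of $R$, and set
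\[
\sigma_n=-H\circ\sum_{i<n}\partial_{n-i}\,\sigma_i.
\]
By induction and $(\mu_1^a)^2=0$, the sum takes values in cocycles. Thus $\sigma=\sum\hbar^n\sigma_n$ satisfies $\mu_1^a\sigma=0$ and $\Av\sigma=\id$.

The product $\mu_2^a$ preserves $\ker\mu_1^a$, and is associative there because $\fA^{-1}=0$. By \eqref{eq:limit}, $\mu_2^a=\mu_2+O(\hbar^2)$, so the commutator of $\star$ is $\hbar\ell_2+O(\hbar^2)$. Finally, $d$ is $R$-linear. If $\Av$ is $R$-linear, then so is $H$, and the formulas for $\sigma_n$ and $\star$ are compositions of differential operators over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $H^2_d(\C)=0$, Lemma \ref{lem:lift} with $\fA'=0$ gives a flat base point of $\fA_\cc$. If also $H^1_d(\C)=0$, Lemma \ref{lem:star} gives the star product.

Now let $\cc_1$ and $\cc_2$ be equivalent, with arbitrary systems, flat base points $a_i$ and retractions $\Av_i$. Let $p_i\colon\fA\to\fA_{\cc_i}$ be the components of \eqref{eq:span}, and let $J$ be its kernel. The exact sequence
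\[
H^1(\fA_{\cc_1}\times\fA_{\cc_2})\longrightarrow H^2(J)\longrightarrow H^2(\fA)
\]
shows that $H^2(J)=0$. So $(a_1,a_2)$ lifts to a flat base point $a$ of $\fA$. Apply Lemma \ref{lem:star} to $a$ and the retraction $\Av_1\circ p_1$, obtaining $\sigma$ and $\star$. Each $p_i$ intertwines $\mu^a$ and $\mu^{a_i}$. Hence
\begin{equation}\label{eq:equiv}
\Av_i\circ p_i\circ\sigma=\id+O(\hbar)
\end{equation}
is an equivalence from $\star$ to the star product of $\cc_i$, for $i=1,2$.
\end{proof}

\begin{remark}
The two lemmas also apply to $\fa(\M_0)$. They give a star product on $H^0(B_\cc)$ when $H^1(B_\cc)=H^2(B_\cc)=0$, without the regularity assumption of \cite{AM}.
\end{remark}

\subsection{Proper groupoids}
We first reduce weak coisotropics to the case already treated.

\begin{lemma}\label{lem:weak}
Let $\cc\colon\C\to\G$ be a weak $1$-shifted coisotropic with $\C$ proper. Then $\cc$ factors through a proper quotient $\overline\C\tto N$ with the same orbits, and $L_N$ is a $1$-shifted coisotropic structure on $\overline\C\to\G$.
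\end{lemma}

\begin{proof}
Being both the image and the kernel of bundle maps, $B_\cc$ has locally constant rank. So the kernel $\mathfrak n=\ker\rho\cap\ker\cc_*$ of $A_\C\to B_\cc$ is a subbundle. Its fibre at $p$ is the Lie algebra of the compact group $\mathcal N_p$, the identity component of the kernel of $\cc$ on the isotropy group $G=\C_p$. The family $\mathcal N=\bigcup_p\mathcal N_p$ is stable under conjugation by arrows.

By the slice theorem for proper groupoids \cite{Z,CS}, there is a ball $T$ through $p$, transverse to the orbits, with $\C|_T\cong G\ltimes T$. For $q\in T$, the spaces $\mathfrak n_q$ form a continuous family of Lie algebras of closed subgroups of $G$. There are only countably many conjugacy classes of such subgroups \cite{Pa}, and each class gives a compact orbit in the Grassmannian of the Lie algebra of $G$. By Sierpi\'nski's theorem, an interval is not a countable disjoint union of two or more nonempty closed sets. Thus $\mathfrak n_q$ stays in one orbit along any path in $T$. Since $\mathcal N_p$ is normal in $G$, we conclude that $\mathcal N|_T=\mathcal N_p\times T$.

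Near $p$, choose smoothly an arrow from each point into $T$. Conjugating by these arrows shows that $\mathcal N$ is a closed embedded, locally trivial bundle of compact groups in $\C$. It acts freely and properly on $\C$, so $\overline\C=\C/\mathcal N$ is a proper Lie groupoid, with Lie algebroid $A_\C/\mathfrak n\cong B_\cc$. The morphism $\cc$ descends to it. The identity $\ttt^*L_N=\sss^*L_N+\Gamma_{\cc^*\omega}$ descends too, because pullback of Dirac structures along a surjective submersion is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Passing to $\overline\C$ changes neither $R$ nor its bracket, so we may assume that $\cc$ is a $1$-shifted coisotropic. A proper groupoid has a Haar system and a cutoff function, and $H_d^k(\C)=0$ for $k>0$ \cite[\S2]{Cr}. Hence Theorem \ref{thm:B} applies.

Averaging against the cutoff function is an $R$-linear retraction $C^\infty(N)\to R$. Precomposing it with $(a_k)\mapsto a_0|_{u=0}$ gives an $R$-linear retraction $\fA_\cc^0\to R$. With this choice, Lemma \ref{lem:star} shows that the star product is bidifferential, and that the equivalences \eqref{eq:equiv} are differential.

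Finally, averaging provides bump functions on $N/\C$. If $f\in R$ vanishes on an invariant open set containing the support of $\chi\in R$, and $T$ is a differential operator of order $n$, then $\chi^{n+1}Tf=0$. So the coefficients of $\star$ are local on $N/\C$, and $\star$ induces a product on the sheaf of smooth functions.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}\
\begin{enumerate}
\item \emph{Proper Hamiltonian actions.} A Hamiltonian action of a quasi-symplectic groupoid $\G$ on a twisted Dirac manifold $N$ makes $\G\ltimes N\to\G$ a $1$-shifted coisotropic \cite[\S9]{M}. If the action is proper, Theorem \ref{thm:C} quantizes $C^\infty(N)^\G$. This includes $C^\infty(N)^G$ for any quasi-Hamiltonian space of a compact group $G$. In that case $L_M\cap TM$ is isomorphic at $g\in G$ to $\ker(1+\mathrm{Ad}_g)$, so the datum is in general not regular.

\item \emph{Pre-Poisson submanifolds.} Let $N$ be a pre-Poisson submanifold of an integrable Poisson manifold, with a stabilizer subgroupoid $\C$ in the sense of \cite{CM}. Then $L_N=TN$ is a $1$-shifted coisotropic structure \cite[\S2.3]{AM}. If $\C$ is proper, $C^\infty(N)^\C$ has a star product. The vanishing of Lie algebroid cohomology required in \cite[Corollary 3.3]{CF} and \cite[Theorem 6.2]{CZ} is then unnecessary. That condition already fails for $\C=S^1\ltimes N$, where the constant $1$-cochain is not exact because it has nonzero average.
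\end{enumerate}
\end{example}

\end{document}
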